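\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\KL}{\mathrm{KL}}

\title[Where pointwise adaptation costs a logarithm]{On the set of points
where pointwise adaptation costs a logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adaptive estimation, degenerate design, ideal spatial adaptation,
John--Nirenberg inequality, nonparametric regression.}
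\subjclass[2020]{62G05, 62G08}

\begin{document}

\begin{abstract}
In nonparametric regression, adapting to unknown smoothness at a given point
costs a factor $\log n$ in the sample size. We show that, whatever the
regression function, this payment can be confined to very few points. We
construct an estimator whose risk at every point $x$ is bounded by the ideal
local bias--variance trade-off with the variance multiplied by $\Lambda(x)$,
where $\Lambda\leq C\log n$ and $\int e^{\Lambda}d\mu\leq C$. Here $\mu$ is
the unknown design law. Thus the ideal pointwise rate is attained with no
logarithm at most points. The result holds in any dimension, for every design
law with local constant fits, and for every doubling design law, degenerate or
not, with local polynomials of any degree. We prove that the exponential tail
of the payment is optimal. We also prove that for a fixed function the payment
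at almost every point is at most of order $\log\log n$, and that this order
cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
The data are $n$ independent pairs $(X_i,Y_i)$ with
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\xi_i .
\end{equation}
The $X_i$ have an unknown law $\mu$ on $\X=[0,1)^d$. The $\xi_i$ are
$\mathcal N(0,\sigma^2)$, independent of the design, and $\sigma$ is known. The
function $f$ is bounded and Borel, and no smoothness is assumed. For a fixed
$p\geq1$, the risk of an estimator $\wt f_n$ at $x$ is
\[
R_n(x)=\bigl(\E_f|\wt f_n(x)-f(x)|^p\bigr)^{1/p}.
\]

Let $V$ be the space of polynomials of degree at most $\kappa$, and let
$D=\dim V$. For $J\subset\X$ put
\[
\omega_f(J)=\inf_{P\in V}\sup_J|f-P| .
\]
Write $B(x,h)=\{y\in\X:\|y-x\|_\infty\leq h\}$ and
$\omega_f(x,h)=\omega_f(B(x,h))$. For $t\geq1$ we define
\begin{equation}\label{eq:ideal}
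r_n(x,t)=\inf_{h\in\mathcal H_n(x)}\Bigl\{\omega_f(x,h)
+\sigma\sqrt{\frac{t}{n\mu(B(x,h))}}\Bigr\},
\end{equation}
where $\mathcal H_n(x)=\{h\in[2^{-n},1]:n\mu(B(x,h))\geq(\log n)^3\}$. This
restriction on $h$ has no effect on polynomial rates. We call
$r_n(x)=r_n(x,1)$ the \emph{ideal rate}. It is the bias--variance bound of a
local polynomial estimator whose bandwidth is chosen, separately for each $x$,
with knowled ge of $f$ and $\mu$. The number $t$ is the \emph{payment for
adaptation}. Note that $r_n(x,t)\leq\sqrt t\,r_n(x)$.

\subsection{Motivations}
Let $d=1$, let the design density be regularly varying with index $\beta$ at
$x_0$, and let $f$ have smoothness $s$ there. Up to slowly varying terms,
$r_n(x_0,t)$ is then at most $(t/n)^{s/(1+2s+\beta)}$. Ga\"iffas (2005) shows
that this rate can be reached with $t=\log n$ without knowing $s$ or $\mu$, and
that it cannot be reached with $t=1$. For homogeneous data this goes back to
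Lepski (1990) and Brown and Low (1996).

A curve, however, is rarely estimated at a single point. The aim of ideal
spatial adaptation, as developed by Donoho and Johnstone (1994), Lepski, Mammen
and Spokoiny (1997) and Goldenshluger and Nemirovski (1997), is to have one
estimator which is as accurate at each point as the local smoothness allows.
The pointwise bounds in this theory carry a logarithm at all points. There are
bounds without a logarithm for norms of the error, but a norm is governed by
the least regular part of $f$, so they do not say that the ideal rate is reached
elsewhere.

The lower bound at $x_0$ modifies $f$ only near $x_0$. It leaves open the
following question: \emph{at how many points can one and the same function
force an estimator to pay?} We answer it up to constants. We construct an
estimator such that, for every $f$ and every $t\geq1$,
\begin{equation}\label{eq:intro}
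\mu\bigl\{x:R_n(x)>C\sqrt t\,r_n(x)\bigr\}\leq Ce^{-t},
\end{equation}
while $R_n(x)\leq Cr_n(x,\log n)$ at every point. No estimator has a lighter
tail than \eqref{eq:intro}. For a fixed $f$ and almost every $x$, the payment
is eventually at most of order $\log\log n$, and this is again optimal. The
full logarithm is therefore needed only on a set whose mass is a negative power
of $n$.

\subsection{Organisation of the paper}
Section \ref{sec:proc} describes the estimator. Section \ref{sec:upper} bounds
its risk, first given the design (theorem \ref{thm:cond}) and then for a random
design (theorem \ref{thm:random} and corollary \ref{cor:main}). The matching
lower bounds are theorems \ref{thm:tail} and \ref{thm:lil} in section
\ref{sec:opt}. Section \ref{sec:disc} comments on the method and on earlier
work. The proofs are in section \ref{sec:proofs}, and the classical facts they
use are stated in the appendix. The letters $c,C$ denote positive constants
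which may change from line to line.

\section{The procedure}\label{sec:proc}

\subsection{Local polynomial estimation}
For $J\subset\X$ let $N_J=\#\{i:X_i\in J\}$ and
\[
\langle g,g'\rangle_J=\frac1{N_J}\sum_{X_i\in J}g(X_i)g'(X_i),
\]
with associated seminorm $\|\cdot\|_J$. The vectors $Y$ and $\xi$ are treated
as functions on the sample.

\begin{definition}
A \emph{grid} is a finite family $\G$ of Borel subsets of $\X$, called
\emph{cells}, which depends on the design only. Each cell contains a design
point, and any two cells are nested or disjoint. The \emph{level} of a cell $J$
is $\ell_J=\lfloor\log_2N_J\rfloor$. Its \emph{core} $J^\circ$ is the smallest
cell of level $\ell_J$ contained in $J$.
\end{definition}

A cell of level $\ell$ cannot contain two disjoint cells of level $\ell$. Hence
the core is well defined, and the cells with a given core are nested. Two cells
of the same level either have the same core or are disjoint. Cores are needed
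because, for an irregular design, many nested cells may contain almost the same
points.

For each core $S$ let $(\phi_{S,a})_a$ be a maximal
$\langle\cdot,\cdot\rangle_S$-orthonormal system in $V$, obtained from the
monomials by the Gram--Schmidt process. The estimator attached to a cell $J$ is
the least squares polynomial on its core:
\[
\wh P_J=\sum_a\langle Y,\phi_{J^\circ,a}\rangle_{J^\circ}\,\phi_{J^\circ,a}.
\]
We write $a_\ell=\sigma2^{-\ell/2}$ for $\ell\in\mathbb Z$.

\subsection{Adaptive window selection}
For a cell $I$ and $0\leq\ell<\ell_I$, let $z_{I,\ell}(g)$ be the vector with
coordinates
\[
\sigma^{-1}\sqrt{N_S}\,\langle g,\phi_{S,a}\rangle_S ,
\]
indexed by $a$ and by the cores $S\subset I$ of level $\ell$. These cores are
disjoint. So $z_{I,\ell}(\xi)$ is a standard Gaussian vector given the design,
and it has at most $M_{\ell_I-\ell}$ coordinates, where $M_k=D\,2^{k+3}$.

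For a vector $z$, let $z_1^*\geq z_2^*\geq\dots$ be the absolute values of its
coordinates in decreasing order, followed by zeros. Let $\bar\Phi$ be the
standard Gaussian tail function and $A=\sqrt{12p+2}$. For $M\geq16$ define
$u_M$ by $\bar\Phi(u_M)=M^{-1/2}$, and put
\begin{equation}\label{eq:T}
T_M(z)=\max\Bigl\{0,\ z_1^*-A\sqrt{\log M},\
z^*_{\lceil6\sqrt M\rceil}-u_M\Bigr\}.
\end{equation}
We estimate the bias on $I$ by
\[
\wh B_I=\max_{0\leq\ell<\ell_I}a_\ell\,
T_{M_{\ell_I-\ell}}\bigl(z_{I,\ell}(Y-\wh P_I)\bigr),
\]
with $\wh B_I=0$ if $\ell_I=0$. Among the cells containing $x$, let $\wh I(x)$
be the largest minimiser of $\wh B_I+a_{\ell_I}$. The estimator is
\begin{equation}\label{eq:est}
\wh f_{\G}(x)=\wh P_{\wh I(x)}(x),
\end{equation}
and $\wh f_\G(x)=0$ if no cell contains $x$.

The rule has the form introduced by Goldenshluger and Lepski (2008). Its
variance term $a_{\ell_I}$ has no logarithm. What makes this possible is the
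last term of \eqref{eq:T}, see section \ref{sec:onproc}.

\section{Upper bounds}\label{sec:upper}

\subsection{Conditionally on the design}
Let $\mathfrak X_n$ be the sigma-algebra generated by the design. Let $K$ be
the smallest number such that
\begin{equation}\label{eq:K}
\sup_J|P|\leq K\|P\|_{J^\circ}\qquad\text{for all }J\in\G,\ P\in V .
\end{equation}
It plays the part of the inverse eigenvalue in theorem 1 of Ga\"iffas (2005),
and the estimator does not use it. When $\kappa=0$ we have $K=1$ for every
design and every grid.

\begin{theorem}\label{thm:cond}
Let $\G$ be a grid with $K<\infty$. There is $C=C(p,D,K)$ with the following
property. For every $f$ there is a function $\Lambda:\X\to[1,C\log(en)]$, which
does not depend on the noise, such that for every $x\in\X$
\begin{equation}\label{eq:oracle}
\bigl(\E_f\{|\wh f_\G(x)-f(x)|^p\mid\mathfrak X_n\}\bigr)^{1/p}
\leq C\min_{J\in\G,\,J\ni x}\Bigl\{\omega_f(J)
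+\sigma\sqrt{\frac{\Lambda(x)}{N_J}}\Bigr\},
\end{equation}
and such that $\int e^{\Lambda}dQ\leq C$ for every probability measure $Q$ with
$Q(J)\leq2N_J/n$ for all cells $J$. In particular,
\[
\frac1n\sum_{i=1}^ne^{\Lambda(X_i)}\leq C .
\]
\end{theorem}

The bound is non-asymptotic, and it holds at every point. Replacing $\Lambda$
by its maximum gives an inequality of the usual type, with $\log n$.

\subsection{Random design}
\begin{definition}
The law $\mu$ is \emph{$L$-doubling} if
$0<\mu(B(x,2h))\leq L\mu(B(x,h))$ for all $x\in\X$ and $h>0$.
\end{definition}

Densities bounded above and below are doubling, and so are densities of order
$\|x-x_0\|^\beta$ with $\beta>-d$. For $d=1$, consider a density
$\nu(|x-x_0|)$ with $\nu$ positive and continuous on $(0,1]$ and regularly
varying at $0$ with index $\beta>-1$. It is doubling by Karamata's theorem and
the uniform convergence theorem. A doubling law need not have a density.

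Let $m$ be the largest power of two with $m\leq n$. We use only the first $m$
observations, which matters for corollary \ref{cor:main}(iii) alone. For
$i=0,\dots,2d$, the grid $\G_i$ consists of $\X$ and of those sets
\[
\X\cap\Bigl(\frac{i}{2d+1}(1,\dots,1)+2^{-j}\bigl(k+[0,1)^d\bigr)\Bigr),
\qquad0\leq j\leq2m,\quad k\in\mathbb Z^d,
\]
which contain at least $(\log m)^2$ design points. We consider two cases.
\begin{itemize}
\item[(a)] The law $\mu$ is $L$-doubling and $\kappa$ is arbitrary. The
estimator is $\wh f_{\G_0}$.
\item[(b)] The law $\mu$ is arbitrary and $\kappa=0$. The estimator is the
pointwise median of $\wh f_{\G_0},\dots,\wh f_{\G_{2d}}$. In this case
$\omega_f(x,h)$ is replaced by $\omega_f(x,(8d+4)h)$ in \eqref{eq:ideal}.
\end{itemize}
In both cases we truncate the estimator to $[-n\sigma,n\sigma]$. It depends on
$\kappa$, $p$ and $\sigma$, but not on $\mu$ or $L$. In the rest of this
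section $R_n$ is its risk.

\begin{theorem}\label{thm:random}
In cases \textup{(a)} and \textup{(b)} there are $C$ and $n_0$, depending only
on $p$, $d$, $\kappa$ and, in case \textup{(a)}, on $L$, with the following
property. If $n\geq n_0$ and $\|f\|_\infty\leq n\sigma$, there is a Borel
function $\Lambda_n:\X\to[1,C\log n]$ such that
\[
R_n(x)\leq C\,r_n\bigl(x,\Lambda_n(x)\bigr)\quad\text{for every }x\in\X,
\qquad\int e^{\Lambda_n}d\mu\leq C .
\]
The function $\Lambda_n$ depends on $n$ only through $m$.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the assumptions of theorem \ref{thm:random}:
\begin{enumerate}
\item[(i)] inequality \eqref{eq:intro} holds for all $t\geq1$;
\item[(ii)] every probability measure $Q$ on $\X$ satisfies
\[
\int\bigl(R_n/r_n\bigr)^2dQ\leq C\bigl(1+\KL(Q\,|\,\mu)\bigr);
\]
\item[(iii)] for a fixed bounded $f$ and $\mu$-almost every $x$, we have
$R_n(x)\leq Cr_n(x,\log\log n)$ for all large $n$.
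\end{enumerate}
\end{corollary}

Statement (ii) concerns a user who evaluates the estimator at points drawn from
another law $Q$, unknown to the statistician. The average payment is then at
most of the order of the Kullback--Leibler divergence of $Q$ from the design.

\subsection{Convergence rates examples}
We take $\sigma=1$. In the first three examples the constants may also depend
on the stated smoothness and design parameters.

\emph{H\"older points.} For $\mu$-almost every $x$ we have
$\mu(B(x,h))\geq c(x)h^d$ for $h\leq1$, see the appendix. Take
$h=(t/n)^{1/(2s+d)}$ in \eqref{eq:ideal}. By corollary \ref{cor:main}(iii), for
every bounded $f$ there is a $\mu$-null set outside which, for all $s>0$,
\[
\omega_f(x,h)=O(h^s)\quad\Longrightarrow\quad
R_n(x)=O\Bigl(\Bigl(\frac{\log\log n}{n}\Bigr)^{s/(2s+d)}\Bigr).
\]

\emph{Variable smoothness.} Let $\mu$ be uniform. Assume that
$\|f\|_\infty\leq1$ and $\omega_f(x,h)\leq h^{s(x)}$ for all $x$ and $h$, where
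$s:\X\to[s_0,\kappa+1]$ is any Borel function and $s_0>0$. Then, for large $n$,
\[
\int_\X\exp\Bigl(c\,n^{2s(x)/(2s(x)+d)}R_n(x)^2\Bigr)dx\leq C ,
\]
uniformly in $f$ and in the unknown function $s(\cdot)$. The normalisation is
the local minimax rate, with no logarithm.

\emph{Degenerate design.} Let $d=1$ and let the density be of order
$|x-x_0|^\beta$ with $\beta\geq0$. If $\omega_f(x,h)\leq h^s$ for all $h$, then
for large $n$
\[
R_n(x)\leq C\min\Bigl\{\Bigl(\frac{\Lambda_n(x)}n\Bigr)^{s/(1+2s+\beta)},\
\Bigl(\frac{\Lambda_n(x)}{n|x-x_0|^\beta}\Bigr)^{s/(1+2s)}\Bigr\}.
\]
At $x_0$, the bound $\Lambda_n\leq C\log n$ gives the rate of Ga\"iffas (2005).
Every Borel set $E$ satisfies $\mu(E)\geq c|E|^{1+\beta}$. So the set
$\{\Lambda_n>t\}$ has Lebesgue measure at most $Ce^{-t/(1+\beta)}$.

\emph{Global risk.} For every $p'>p$, H\"older's inequality gives
\[
\bigl(\E_f\|\wh f_n-f\|_{L^p(\mu)}^p\bigr)^{1/p}\leq
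C_{p'}\|r_n\|_{L^{p'}(\mu)} ,
\]
where $\wh f_n$ is the estimator of theorem \ref{thm:random}. The pointwise
bound can thus be integrated without a logarithmic loss.

\section{Optimality}\label{sec:opt}

In this section $\mu$ is uniform and may be known to the statistician. The
degree $\kappa$ and the exponent $p\geq1$ are arbitrary. Estimators are jointly
measurable in $x$ and the data. The constants depend only on $d$.

\subsection{The number of points that pay}
\begin{theorem}\label{thm:tail}
Let $n\geq n_0$ and $1\leq t\leq(\log n)/16$. For every estimator there are a
function $f$ with $\|f\|_\infty\leq\sigma$ and a Borel set $E$ with
$\mu(E)\geq e^{-Ct}$ such that
\[
R_n(x)\geq c\sqrt t\,r_n(x)\qquad\text{for all }x\in E .
\]
\end{theorem}

Thus \eqref{eq:intro} is optimal up to constants, from bounded payments to the
full logarithm. Taking for $Q$ the uniform law on $E$ shows that the divergence
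in corollary \ref{cor:main}(ii) is also of the right order.

\subsection{The payment at almost every point}
\begin{theorem}\label{thm:lil}
For every sequence of estimators there is a Borel function $f$, which does not
depend on $n$ and satisfies $\|f\|_\infty\leq\sigma$, such that for almost
every $x$
\[
\limsup_{n\to\infty}\frac{R_n(x)}{\sqrt{\log\log n}\;r_n(x)}\geq c .
\]
\end{theorem}

By corollary \ref{cor:main}(iii), this upper limit is at most a constant for
our estimator, for every bounded $f$ and almost every $x$. \emph{Relative to
the ideal rate, the payment for adaptation at almost every point is therefore
exactly of order $\log\log n$.}

\section{Discussion}\label{sec:disc}

\subsection{On the procedure}\label{sec:onproc}
\begin{itemize}
\item We explain \eqref{eq:T} informally. The term $z_1^*-A\sqrt{\log M}$ is
the usual multiscale threshold, as in D\"umbgen and Spokoiny (2001). It detects
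a single residual of size $\sqrt{\log M}$ among $M$. It does not see residuals
slightly below this size, even if they are present in all the subcells.

\item The last term of \eqref{eq:T} counts exceedances, as does the higher
criticism of Donoho and Jin (2004). It is taken far in the tail, where a shift
by $y$ multiplies the exceedance probability by about $e^{yu_M}$. It therefore
detects a proportion $e^{-cy\sqrt{\log M}}$ of residuals of size $y$. A
quantile of fixed order would miss a fixed proportion at each of the $\log n$
levels, and these proportions could add up to one. Here $\log M$ grows
linearly with the distance between levels, so the missed proportions are
summable.

\item Lemma \ref{lem:JN} is a deterministic inequality in the spirit of John
and Nirenberg (1961). It is proved by a stopping-time argument and needs no
doubling assumption. Shifted grids as in case (b) are a standard device, see
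Chan (1998).

\item The result has limits. The threshold $u_M$ uses the Gaussian law and the
exact value of $\sigma$. For $\kappa\geq1$ we need a bound on $K$, which we
derive from doubling. We do not treat anisotropic windows, and the constants
are not sharp.
\end{itemize}

\subsection{Comparison with previous results}
\begin{itemize}
\item Pointwise bounds of the type \eqref{eq:oracle} with a logarithm in place
of $\Lambda(x)$ are due to Lepski, Mammen and Spokoiny (1997), Goldenshluger
and Nemirovski (1997), Spokoiny (1998) and Ga\"iffas (2005). The spatially
varying rates of Ga\"iffas (2009), Kpotufe and Garg (2013), Ro\v ckov\'a and
Rousseau (2024) and Schmidt-Hieber and Zamolodtchikov (2024) contain $\log n$
at every point. So do the covariate shift rates of Zamolodtchikov (2026). We
know of no earlier pointwise bound, valid for every $f$, in which the payment
is bounded at most points.

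\item Logarithms have been removed from $L^p$ risks by Juditsky (1997), Cai
(1999), Johnstone and Silverman (2005) and Lepski (2015), among others. These
results compare an integral of the error with a global benchmark.

\item The closest work is Cai and Low (2005). They average the risk over a
shrinking neighbourhood of a point, for a function in a H\"older class, and
show how the payment disappears as the neighbourhood grows. In theorem
\ref{thm:random} no common smoothness is assumed on any neighbourhood, and each
point is compared with its own ideal rate.

\item Our lower bounds start from the two-point argument of Lepski (1990) and
Brown and Low (1996); see Shihab and Habib (2026) for a recent account of the
worst-case cost at a fixed point. In theorem \ref{thm:lil} this argument is
repeated at infinitely many scales within a single function.
\end{itemize}

\section{Proofs}\label{sec:proofs}

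\subsection{Preparatory results and proof of theorem \ref{thm:cond}}
In this subsection the design is fixed, and $\|W\|_q=(\E|W|^q)^{1/q}$ for a
random variable $W$. The constants depend only on $p$, $D$ and $K$.

We first introduce a deterministic counterpart of $T_M$. For $0\leq y\leq u_M$
let $q_M(y)=\lceil12Me^{-yu_M/2}\rceil$, and put
\[
\tau_M(\theta)=\max\Bigl\{0,\ \theta_1^*-2A\sqrt{\log M},\
\max_{0\leq y\leq u_M}\bigl(\theta^*_{q_M(y)}-y\bigr)\Bigr\}.
\]
The inner maximum is attained because $q_M$ is a right-continuous step
function. Recall that $c\sqrt{\log M}\leq u_M\leq C\sqrt{\log M}$ for
$M\geq16$.

\begin{lemma}\label{lem:order}
Let $M\geq16$. Let $\theta$ be a vector with at most $M$ coordinates, and
$\zeta$ a standard Gaussian vector of the same dimension.
\begin{enumerate}
\item[(i)] There is a random variable $\varepsilon\geq0$ with
$\|\varepsilon\|_{3p}\leq CM^{-2}$ such that
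\[
\tau_M(\theta)-\varepsilon\leq T_M(\theta+\zeta)\leq\|\theta\|_\infty
+\varepsilon .
\]
\item[(ii)] For every $y\geq1$,
\[
\#\{j:|\theta_j|>\tau_M(\theta)+y\}\leq
12M\exp\bigl(-c(y^2+\sqrt{\log M})\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_M$, $r=\lceil6\sqrt M\rceil$, $v=A\sqrt{\log M}$ and
$Z=\theta+\zeta$.

(i) Let $\varepsilon_0=(\|\zeta\|_\infty-v)_+$. Since $A^2/2=6p+1$,
\[
\E\,\varepsilon_0^{3p}\leq Me^{-v^2/2}\,\E|\zeta_1|^{3p}\leq CM^{-6p}.
\]
Let $y$ attain the inner maximum in $\tau_M(\theta)$, and put
$b=\theta^*_{q_M(y)}-y$. Let $E$ be the event that $\zeta_r^*\leq u$ and that,
if $b>0$, also $Z_r^*\geq b+u$.

The number of $j$ with $|\zeta_j|>u$ has mean at most $2\sqrt M$. By
\eqref{eq:chernoff}, it reaches $r$ with probability at most $e^{-2\sqrt M}$.

If $b>0$, at least $q_M(y)$ coordinates satisfy $|\theta_j|\geq b+y$. For each
of them,
\[
\Prob\{|Z_j|\geq b+u\}\geq\bar\Phi(u-y)\geq\bar\Phi(u)\,e^{uy-y^2/2}
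\geq M^{-1/2}e^{uy/2}.
\]
The second inequality follows by translating the Gaussian integral by $y$, and
the third from $y\leq u$. So the number of $j$ with $|Z_j|\geq b+u$ has mean at
least $12\sqrt M$. By \eqref{eq:chernoff}, it is smaller than $r$ with
probability at most $e^{-3\sqrt M/2}$. Hence $\Prob(E^c)\leq2e^{-\sqrt M}$.

We always have
\[
Z_1^*-v\leq\|\theta\|_\infty+\varepsilon_0,\qquad
\theta_1^*-2v\leq Z_1^*-v+\varepsilon_0 .
\]
On $E$ we also have $Z_r^*-u\leq\|\theta\|_\infty$ and $b\leq T_M(Z)$. So on
$E$ both inequalities of (i) hold with $\varepsilon_0$. Outside $E$ we use
\[
T_M(Z)\leq\|Z\|_\infty\leq\|\theta\|_\infty+v+\varepsilon_0,\qquad
\tau_M(\theta)\leq\|\theta\|_\infty\leq T_M(Z)+2v+\varepsilon_0 .
\]
Thus $\varepsilon=\varepsilon_0+2v\ind{E^c}$ has the required properties.

(ii) If $y\geq2v$ the set is empty. Otherwise let $y'=\min(y,u)$. Since
$\theta^*_{q_M(y')}\leq\tau_M(\theta)+y'$, the set has at most
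$q_M(y')-1\leq12Me^{-uy'/2}$ elements. As $y<2v\leq Cu$, we have $y'\geq cy$.
Using also $y\geq1$, we get $uy'\geq cuy\geq c(y^2+\sqrt{\log M})$.
\end{proof}

Let $P_J$ be defined as $\wh P_J$ with $f$ in place of $Y$. It depends on $J$
only through its core. By \eqref{eq:K}, the map $f\mapsto P_J$ reproduces every
element of $V$ on $J$, and $\sup_J|P_J|\leq K\sup_J|f|$. Applying this to
$f-P$ with $P\in V$ gives
\begin{equation}\label{eq:bias}
\sup_J|f-P_J|\leq(1+K)\,\omega_f(J).
\end{equation}
The deterministic counterpart of $\wh B_I$ is
\[
B_I=\max_{0\leq\ell<\ell_I}a_\ell\,\tau_{M_{\ell_I-\ell}}(\theta_{I,\ell}),
\qquad\theta_{I,\ell}=z_{I,\ell}(f-P_I),
\]
with $B_I=0$ if $\ell_I=0$.

\begin{lemma}\label{lem:noise}
For each core $S$ there is a random variable $\Xi_S\geq0$ with
$\|\Xi_S\|_{3p}\leq C$ such that every cell $I$ with core $S$ satisfies
\[
\sup_I|\wh P_I-P_I|\leq a_{\ell_I}\Xi_S,\qquad
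B_I-a_{\ell_I}\Xi_S\leq\wh B_I\leq C\omega_f(I)+a_{\ell_I}\Xi_S .
\]
\end{lemma}

\begin{proof}
Let $\eta^2=\sigma^{-2}N_S\sum_a\langle\xi,\phi_{S,a}\rangle_S^2$. This is a
chi-square variable with at most $D$ degrees of freedom. By \eqref{eq:K},
$\sup_I|\wh P_I-P_I|\leq Ka_{\ell_I}\eta$. The Cauchy--Schwarz inequality gives,
for any function $g$,
\begin{equation}\label{eq:zsup}
a_\ell\|z_{I,\ell}(g)\|_\infty\leq\sqrt2\sup_I|g| .
\end{equation}

Fix $\ell<\ell_S$ and let $M=M_{\ell_S-\ell}$. We have
\[
z_{I,\ell}(Y-\wh P_I)=\theta_{I,\ell}+z_{I,\ell}(\xi)-z_{I,\ell}(\wh P_I-P_I).
\]
The function $T_M$ is $1$-Lipschitz for the supremum norm. So by
\eqref{eq:zsup} the last vector changes $a_\ell T_M$ by at most
$\sqrt2Ka_{\ell_I}\eta$.

As $I$ runs over the cells with core $S$, the polynomial $P_I$ does not change
and the index sets of the vectors $z_{I,\ell}$ are nested. There are therefore
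at most $M$ different pairs $(\theta_{I,\ell},z_{I,\ell}(\xi))$. Apply lemma
\ref{lem:order}(i) to each of them, and let $\varepsilon_\ell$ be the sum of
the resulting variables. Then $\|\varepsilon_\ell\|_{3p}\leq C/M$. Put
\[
\Xi_S=\sqrt2K\eta+\sum_{0\leq\ell<\ell_S}2^{(\ell_S-\ell)/2}\varepsilon_\ell .
\]
Its norm is bounded because $\sum_k2^{k/2}/M_k<\infty$. Finally,
$a_\ell\|\theta_{I,\ell}\|_\infty\leq C\omega_f(I)$ by \eqref{eq:bias} and
\eqref{eq:zsup}. Taking the maximum over $\ell$ gives the bounds on $\wh B_I$.
\end{proof}

The quantity $B_I$ can be much smaller than $\omega_f(I)$. The next lemma shows
that it nevertheless controls the bias at most points, simultaneously at all
levels.

\begin{lemma}\label{lem:JN}
There is a function $y_f:\X\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] If $I,J$ are cells and $x\in J\subset I$, then
\[
|P_I(x)-P_J(x)|\leq C\bigl(B_I+(1+y_f(x))\,a_{\ell_J}\bigr).
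\]
\item[(ii)] For every $y\geq0$, the set $\{y_f>y\}$ is covered by a family of
cells $J$ with $\sum N_J\leq Cne^{-c_0y^2}$, where $c_0=c_0(p)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, call a cell $I$ \emph{$j$-flat} if $\ell_I>j$ and
$B_I\leq a_j$. Let $\mathcal M_j$ be the family of maximal $j$-flat cells. They
are disjoint. A $(j+1)$-flat cell is $j$-flat, so each element of
$\mathcal M_{j+1}$ lies in an element of $\mathcal M_j$.

Call a triple $(j,H,J)$ \emph{admissible} if $H\in\mathcal M_j$, $J$ is a cell
contained in $H$, and $j\leq\ell_J<\ell_H$. Let $\Delta(H,J)$ be the largest
absolute value among the coordinates of $\theta_{H,\ell_J}$ indexed by
$J^\circ$. Define
\[
y_f(x)=\sup\bigl\{\bigl(\Delta(H,J)-2a_j/a_{\ell_J}\bigr)_+:
(j,H,J)\text{ admissible},\ x\in J\bigr\},
\]
with $\sup\emptyset=0$. It is finite because the grid is finite.

(i) If $\ell_J=\ell_I$ then $P_I=P_J$, so assume $\ell_J<\ell_I$. Let $j$ be
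the largest integer with $j\leq\ell_J$ and $B_I\leq a_j$. Then
$a_j\leq\max(a_{\ell_J},\sqrt2B_I)$. The cell $I$ is $j$-flat, so it lies in
some $H\in\mathcal M_j$.

Let $J'$ be either $I$ or $J$. If $\ell_{J'}=\ell_H$ then $P_{J'}=P_H$.
Otherwise $(j,H,J')$ is admissible, and $P_{J'}-P_H$ coincides on $J'$ with the
least squares fit of $f-P_H$ on the core of $J'$. By \eqref{eq:K},
\[
|P_{J'}(x)-P_H(x)|\leq K\sqrt D\,a_{\ell_{J'}}\Delta(H,J')
\leq K\sqrt D\,\bigl(2a_j+y_f(x)a_{\ell_J}\bigr).
\]
Adding the bounds for $J'=I$ and $J'=J$ proves (i).

(ii) Fix $j$, a cell $H\in\mathcal M_j$, and an integer $e\geq0$ such that
$\ell=j+e$ lies in $[0,\ell_H)$. Put $k=\ell_H-j-e\geq1$. Since $H$ is
$j$-flat,
\[
\tau_{M_k}(\theta_{H,\ell})\leq a_j/a_\ell=2^{e/2}.
\]
Apply lemma \ref{lem:order}(ii) with $y+2^{e/2}$ in place of $y$. The number of
cores $S\subset H$ of level $\ell$ with $\Delta(H,S)>y+2\cdot2^{e/2}$ is at most
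\[
12M_k\exp\bigl(-c(y^2+2^e+\sqrt k)\bigr).
\]
For each such core we keep the largest cell having this core. It contains fewer
than $2^{\ell+1}$ design points, and $M_k2^{\ell+1}\leq16DN_H$.

As $j$, $H$ and $e$ vary, the cells that we keep cover $\{y_f>y\}$, and
\begin{equation}\label{eq:count}
\sum N_J\leq Ce^{-cy^2}\sum_{e\geq0}\exp(-c2^e)
\sum_{j\in\mathbb Z}\ \sum_{\substack{H\in\mathcal M_j\\ \ell_H-j-e\geq1}}
N_H\exp\bigl(-c\sqrt{\ell_H-j-e}\bigr).
\end{equation}
Fix $e$ and write $N_H=\sum_i\ind{X_i\in H}$. For a given $i$, let $H_j$ be the
element of $\mathcal M_j$ containing $X_i$, when there is one. We have
$H_{j+1}\subset H_j$, so the integer $\ell_{H_j}-j-e$ is \emph{strictly}
decreasing in $j$. The sum over $j$ and $H$ in \eqref{eq:count} is therefore at
most $n\sum_{k\geq1}\exp(-c\sqrt k)\leq Cn$. The sum over $e$ converges, which
proves (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cond}]
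Put $\Lambda=1+c_0y_f^2/2$. If $Q(J)\leq2N_J/n$ for all cells, lemma
\ref{lem:JN}(ii) gives $Q\{y_f>y\}\leq Ce^{-c_0y^2}$. Hence
$\int e^\Lambda dQ\leq C$. Each cell contains a design point, so $\{y_f>y\}$ is
empty as soon as $Cne^{-c_0y^2}<1$. Hence $\Lambda\leq C\log(en)$.

Fix $x$ and a cell $J\ni x$. Write $\wh I=\wh I(x)$ and
$\rho=\omega_f(J)+a_{\ell_J}$. The cells of level $\ell$ containing $x$ have a
common core. Let $\Xi_\ell$ be the variable of lemma \ref{lem:noise} for this
core, or $0$ if there is no such cell. Let $W=\wh B_J+a_{\ell_J}$. By lemma
\ref{lem:noise} and the definition of $\wh I$,
\[
\|W\|_{3p}\leq C\rho,\qquad\wh B_{\wh I}+a_{\ell_{\wh I}}\leq W .
\]

We first bound the noise term $U=a_{\ell_{\wh I}}\,\Xi_{\ell_{\wh I}}$. Since
$a_{\ell_{\wh I}}\leq W$,
\[
U\leq\sum_{\ell:\,a_\ell\leq\rho}a_\ell\Xi_\ell
+\sum_{\ell:\,a_\ell>\rho}\frac{W^2}{a_\ell}\,\Xi_\ell .
\]
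By H\"older's inequality, $\|W^2\Xi_\ell\|_p\leq C\rho^2$. Both sums are
geometric, so $\|U\|_p\leq C\rho$.

By lemma \ref{lem:noise}, $|\wh f_\G(x)-P_{\wh I}(x)|\leq U$. The cells $\wh I$
and $J$ both contain $x$, so they are nested. If $\wh I\subset J$, then
\eqref{eq:bias} gives $|P_{\wh I}(x)-f(x)|\leq(1+K)\omega_f(J)$. If
$\wh I\supset J$, then \eqref{eq:bias} and lemma \ref{lem:JN}(i) give
\[
|P_{\wh I}(x)-f(x)|\leq(1+K)\omega_f(J)
+C\bigl(B_{\wh I}+(1+y_f(x))a_{\ell_J}\bigr),
\]
and $B_{\wh I}\leq\wh B_{\wh I}+U\leq W+U$ by lemma \ref{lem:noise}. In both
cases
\[
|\wh f_\G(x)-f(x)|\leq C\bigl(\rho+W+U+a_{\ell_J}\sqrt{\Lambda(x)}\bigr).
\]
We take $L^p$ norms and use $a_{\ell_J}\leq\sigma\sqrt{2/N_J}$ to obtain
\eqref{eq:oracle}.
\end{proof}

\subsection{Preparatory results and proof of theorem \ref{thm:random}}
Here $N_B$ counts the first $m$ design points, and the constants depend on the
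parameters listed in the theorem. A \emph{box} is a product of intervals. Let
$\Omega$ be the event that
\[
\bigl|\sqrt{N_B}-\sqrt{m\mu(B)}\bigr|\leq(\log m)^{3/4}
\quad\text{for all boxes }B .
\]
By \eqref{eq:vc}, $\Prob(\Omega^c)$ tends to zero faster than any power of $n$,
uniformly in $\mu$. For fixed $\epsilon>0$ and $n$ large, on $\Omega$,
\begin{equation}\label{eq:ratio}
\tfrac12m\mu(B)\leq N_B\leq2m\mu(B)\quad\text{whenever }
\max\{N_B,m\mu(B)\}\geq\epsilon(\log m)^2 .
\end{equation}
In particular, $\mu(J)\leq2N_J/m$ for all cells $J$.

\begin{lemma}\label{lem:design}
Let $n\geq n_0$, $x\in\X$ and $h\in\mathcal H_n(x)$. The following holds on
$\Omega$.
\begin{enumerate}
\item[(a)] In case \textup{(a)}, the grid $\G_0$ satisfies $K\leq C$. It has a
cell $J$ with $x\in J\subset B(x,h)$ and $N_J\geq cn\mu(B(x,h))$.
\item[(b)] In case \textup{(b)}, there are $d+1$ indices $i$, depending only on
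$x$ and $h$, such that $\G_i$ has a cell $J$ with
$x\in J\subset B(x,(8d+4)h)$ and $N_J\geq cn\mu(B(x,h))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By doubling, each child of a dyadic cube $J$ has mass at least
$L^{-3}\mu(J)$. It therefore has mass at most $(1-L^{-3})\mu(J)$.

Let $J$ be a cell. Since $N_{J^\circ}\geq N_J/2$, \eqref{eq:ratio} gives
$\mu(J^\circ)\geq\mu(J)/8$. So $J^\circ$ lies a bounded number of generations
below $J$. By scaling and the equivalence of norms on $V$, we get
$\sup_J|P|\leq C\sup_{J^\circ}|P|$ for all $P\in V$.

The same equivalence bounds the gradient of $P$ on $J^\circ$. Hence
$|P|\geq\frac12\sup_{J^\circ}|P|$ on some dyadic cube $J'$ lying a bounded
number of generations below $J^\circ$. We have $\mu(J')\geq c\mu(J^\circ)$, so
$N_{J'}\geq cN_{J^\circ}$ by \eqref{eq:ratio}. Thus
$\|P\|_{J^\circ}\geq c\sup_{J^\circ}|P|$, and $K\leq C$.

Now let $J$ be the dyadic cube containing $x$ with side in $(h/2,h]$. It lies
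in $B(x,h)$, and $\mu(J)\geq L^{-4}\mu(B(x,h))$. Since
$n\mu(B(x,h))\geq(\log n)^3$, \eqref{eq:ratio} shows that $J$ is a cell and
gives the bound on $N_J$.

(b) If $(4d+2)h\geq1$, take $J=\X$. Otherwise choose $j\geq0$ with
$(4d+2)h<2^{-j}\leq(8d+4)h$. In each coordinate, the endpoints of the cubes of
side $2^{-j}$ of the $i$th system form the set $i/(2d+1)+2^{-j}\mathbb Z$.
Since $2d+1$ is odd, these $2d+1$ sets are disjoint. Their union is a lattice
of mesh $2^{-j}/(2d+1)>2h$.

Hence each coordinate prevents at most one system from having a cube of side
$2^{-j}$ which contains $B(x,h)$. At least $d+1$ systems have such a cube. Its
trace on $\X$ lies in $B(x,2^{-j})$. By \eqref{eq:ratio} this trace is a cell,
and it contains at least $m\mu(B(x,h))/2$ design points.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:random}]
On $\Omega$ we apply theorem \ref{thm:cond}, with $m$ observations and $Q=\mu$,
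to each grid used by the estimator. Let $\Lambda^*$ be the maximum of the
resulting functions, and put $\Lambda^*=1$ outside $\Omega$. By its
construction, $\Lambda^*(x)$ is jointly measurable in $x$ and the design.
Define
\[
\Lambda_n(x)=\log\E\,e^{\Lambda^*(x)} .
\]
Then $1\leq\Lambda_n\leq C\log n$, and $\int e^{\Lambda_n}d\mu\leq C$ by
Fubini's theorem. Markov's inequality gives
$\Prob\{\Lambda^*(x)>\Lambda_n(x)+v\}\leq e^{-v}$ for $v\geq0$. Therefore
\[
\bigl\|\sqrt{\Lambda^*(x)}\bigr\|_p\leq C\sqrt{\Lambda_n(x)} .
\]

Fix $x$ and $h\in\mathcal H_n(x)$. Truncation does not increase the error. The
median of $2d+1$ numbers lies between the smallest and the largest of any $d+1$
of them. So in both cases, by \eqref{eq:oracle} and lemma \ref{lem:design}, the
conditional risk on $\Omega$ is at most
\[
C\Bigl(\omega_f(x,h)+\sigma\sqrt{\frac{\Lambda^*(x)}{n\mu(B(x,h))}}\Bigr),
\]
with the dilated modulus in case (b). We take the $L^p$ norm over the design
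and then the infimum over $h$. This gives $Cr_n(x,\Lambda_n(x))$.

Outside $\Omega$ the error is at most $2n\sigma$. For large $n$ we have
$2n\sigma\,\Prob(\Omega^c)^{1/p}\leq\sigma/\sqrt n\leq r_n(x)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:main}]
We have $R_n\leq C\sqrt{\Lambda_n}\,r_n$. So (i) follows from Markov's
inequality and (ii) from \eqref{eq:dv}. For (iii), note that
$\mu\{\Lambda_{2^k}>2\log k\}\leq Ck^{-2}$. By the Borel--Cantelli lemma, for
$\mu$-almost every $x$ we have $\Lambda_{2^k}(x)\leq2\log k$ for all large $k$.
It remains to recall that $\Lambda_n=\Lambda_{2^k}$ for $2^k\leq n<2^{k+1}$.
\end{proof}

\subsection{Proof of the lower bounds}
Let $\Prob_f^n$ be the law of the sample. The \emph{middle} of a cube of side
$h$ is the open concentric cube of side $h/2$.

\begin{lemma}\label{lem:two}
Let $J$ be a dyadic cube of side $h$, let $t\geq1$, and put
$a=\sigma\sqrt{2t/(nh^d)}$. Let $f^1=f^0+a\ind J$. For every estimator and
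every $x\in J$, at least one of the following holds:
\[
\Prob^n_{f^0}\{|\wt f_n(x)-f^0(x)|\geq a/2\}\geq e^{-4t},\qquad
\Prob^n_{f^1}\{|\wt f_n(x)-f^1(x)|\geq a/2\}\geq\tfrac12 .
\]
\end{lemma}

\begin{proof}
We have $\KL(\Prob^n_{f^1}\,|\,\Prob^n_{f^0})=na^2h^d/(2\sigma^2)=t$. Let $E$
be the event in the first inequality. If $\Prob^n_{f^0}(E)<e^{-4t}$, then
\eqref{eq:kl} gives $\Prob^n_{f^1}(E)\leq(t+\log2)/(4t)<1/2$. Outside $E$ we
have $|\wt f_n(x)-f^1(x)|>a/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tail}]
Take a dyadic cube $J$ of side $h$ with $2^{-d}e^{-8t}<h^d\leq e^{-8t}$. Apply
lemma \ref{lem:two} with $f^0=0$. Since $nh^d\geq2^{-d}\sqrt n$, for large $n$
we have $a\leq\sigma$, and $h/4\in\mathcal H_n(x)$ for $x$ in the middle of
$J$. Fix such an $x$.

For $f=f^0$ we have $r_n(x)=\sigma/\sqrt n$. If the first alternative of the
lemma holds, then
\[
R_n(x)\geq\tfrac12ae^{-4t}\geq\tfrac12ah^{d/2}=\sqrt{t/2}\;r_n(x).
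\]
The function $f^1$ is constant on $B(x,h/4)$, so for $f=f^1$ we have
$r_n(x)\leq2^{d/2}a/\sqrt{2t}$. If the second alternative holds, then
$R_n(x)\geq a/4\geq c\sqrt t\,r_n(x)$.

One of the two alternatives holds on at least half of the middle of $J$. This
is a Borel set of measure at least $\frac12(h/2)^d\geq e^{-Ct}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lil}]
We draw $f$ at random. For integers $g\geq g_0$, with $g_0$ large, put
\[
h_g=2^{-g^2},\quad H_g=g^{1/d}h_g,\quad n_g=2^{dg^3},\quad
t_g=\frac{\log g}8,\quad b_g=\sigma\sqrt{\frac{2t_g}{n_gh_g^d}} .
\]
The dyadic cubes of side $h_g$ form \emph{generation} $g$. Each of them is
marked with probability $1/g$, and all marks are independent. Let $E_g$ be the
union of the marked cubes of generation $g$, and put
\[
f_g=\sum_{g_0\leq g'\leq g}b_{g'}\ind{E_{g'}},\qquad f=\lim_gf_g .
\]
We have $n_{g+1}h_{g+1}^d\geq4^{dg^2}n_g$. So for $g_0$ large,
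$\|f\|_\infty\leq\sigma$ and
\begin{equation}\label{eq:tailf}
\|f-f_g\|_\infty\leq2^{-g}\sigma n_g^{-1/2}\leq b_g/4 .
\end{equation}
By Pinsker's inequality, the total variation distance between
$\Prob_f^{n_g}$ and $\Prob_{f_g}^{n_g}$ is at most $2^{-g}$.

\emph{Good generations.} Say that $g$ is \emph{good} for $x$ if $x$ lies in the
middle of its cube of generation $g$, and is at distance more than $H_g$ from
the boundary of its dyadic cube of side $h_{g-1}$. Since
$\sum_gH_g/h_{g-1}<\infty$, the second condition holds for almost every $x$ and
all large $g$. Up to a null set, the first condition depends only on the binary
digits of ranks $g^2+1$ and $g^2+2$ of the coordinates of $x$. For uniform $x$
these events are independent and have probability $2^{-d}$. Hence, for almost
every $x$,
\begin{equation}\label{eq:good}
\sum_{g\text{ good for }x}\frac1g=\infty .
\end{equation}
We fix such an $x$.

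\emph{The events $A_g$.} For good $g$, let $A_g$ be the event that, for
$(\pi,\varrho)=(g^{-1/2},H_g)$ or for $(\pi,\varrho)=(1/2,h_g/4)$, the function
$f_g$ is constant on $B(x,\varrho)$ and
\[
\Prob^{n_g}_{f_g}\{|\wt f_{n_g}(x)-f_g(x)|\geq b_g/2\}\geq\pi .
\]
This event depends only on the marks of generations up to $g$.

Condition on the earlier generations, and let $J$ be the cube of generation $g$
containing $x$. At most $4^dg$ cubes of generation $g$ meet $B(x,H_g)$. So with
probability at least $c$, none of them other than $J$ is marked. Condition also
on the marks of all the cubes other than $J$, and assume that this is the case.
Let $f^0$ and $f^1$ be the values of $f_g$ when $J$ is unmarked and marked. Then
$f^0$ is constant on $B(x,H_g)$ and $f^1$ is constant on $B(x,h_g/4)$.

Apply lemma \ref{lem:two} with $n=n_g$ and $t=t_g$, so that $a=b_g$ and
$e^{-4t}=g^{-1/2}$. It shows that $A_g$ occurs for at least one of the two
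states of $J$, and each state has probability at least $1/g$. The conditional
probability of $A_g$ given the earlier generations is therefore at least $c/g$.
By \eqref{eq:good} and the conditional Borel--Cantelli lemma, almost surely
$A_g$ occurs infinitely often.

\emph{Conclusion.} Suppose that $A_g$ occurs, with the pair $(\pi,\varrho)$. By
\eqref{eq:tailf} and the bound in total variation, the risk at the function $f$
satisfies
\[
R_{n_g}(x)\geq(\pi-2^{-g})\,b_g/4\geq\pi b_g/8 .
\]
We have $\varrho\in\mathcal H_{n_g}(x)$ and
$\omega_f(x,\varrho)\leq\sigma n_g^{-1/2}$, so
$r_{n_g}(x)\leq2\sigma(n_g(2\varrho)^d)^{-1/2}$. For both pairs it follows that
\[
\frac{R_{n_g}(x)}{r_{n_g}(x)}\geq\frac{\pi}{16}
\Bigl(\frac{2\varrho}{h_g}\Bigr)^{d/2}\sqrt{2t_g}\geq c\sqrt{\log g}
\geq c\sqrt{\log\log n_g}.
\]
The events $A_g$ are jointly measurable in $x$ and the marks. By Fubini's
theorem there is a choice of the marks for which, at almost every $x$, they
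occur infinitely often. The corresponding $f$ proves the theorem.
\end{proof}

\appendix

\section{Some classical facts}

Let $S$ be a sum of independent Bernoulli variables with $\E S=\nu$. Chernoff's
bounds give
\begin{equation}\label{eq:chernoff}
\Prob\{S\geq3v\}\leq e^{-v}\ \text{ for }v\geq\nu,\qquad
\Prob\{S<\nu/2\}\leq e^{-\nu/8}.
\end{equation}

Boxes cut out at most $(2m+1)^{2d}$ subsets of $2m$ points. The two relative
deviation inequalities of Vapnik and Chervonenkis (Boucheron, Bousquet and
Lugosi, 2005, theorem 5.1) give, for $m$ independent points of law $\mu$ and
$v>0$,
\begin{equation}\label{eq:vc}
\Prob\Bigl\{\sup_{B\text{ box}}
\frac{|N_B-m\mu(B)|}{\sqrt{\max\{N_B,m\mu(B)\}}}>v\Bigr\}
\leq8(2m+1)^{2d}e^{-v^2/4}.
\end{equation}
The ratio in \eqref{eq:vc} is at least $|\sqrt{N_B}-\sqrt{m\mu(B)}|$.

For probability measures $Q,\mu$, a bounded measurable function $g$ and an
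event $E$,
\begin{gather}
\int g\,dQ\leq\KL(Q\,|\,\mu)+\log\int e^gd\mu,\label{eq:dv}\\
Q(E)\log\frac1{\mu(E)}\leq\KL(Q\,|\,\mu)+\log2 .\label{eq:kl}
\end{gather}

Let the events $A_g$ be adapted to a filtration $(\mathcal F_g)$. If
$\sum_g\Prob(A_g\mid\mathcal F_{g-1})=\infty$ almost surely, then almost surely
$A_g$ occurs infinitely often. This is L\'evy's conditional Borel--Cantelli
lemma (Williams, 1991, theorem 12.15).

Let $\mu$ be a probability measure on $\mathbb R^d$. The derivative of Lebesgue
measure with respect to $\mu$ exists and is finite $\mu$-almost everywhere
(Mattila, 1995, theorem 2.12). Hence $\liminf_{h\to0}h^{-d}\mu(B(x,h))>0$ for
$\mu$-almost every $x$.

\end{document}
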